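\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\title{Global Solutions to the One-Dimensional Compressible Navier--Stokes System with Non-Decaying Large Data and Infinite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for a viscous heat-conducting perfect gas on the line with large data that have infinite energy and no limit at infinity. The viscosity is constant and the heat conductivity is proportional to $\te^\beta$, with any $\beta\ge0$. A global strong solution exists whenever the initial specific volume lies between two positive constants and the initial relative entropy per unit mass is finite. For uniformly local $H^1$ data with volume and temperature bounded away from zero, which include smooth almost periodic data, the solution is unique and depends Lipschitz continuously on the data. In the sense of space-time averages, the solutions approach local equilibrium at the rate $T^{-1/4}$.
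\end{abstract}

\section{Introduction}

In the Lagrangian mass coordinate $x\in\R$, the specific volume $v>0$, velocity $u$ and temperature $\te>0$ of a viscous heat-conducting gas satisfy
\begin{gather}
v_t=u_x,\label{e1}\\
u_t+P_x=\Big(\mu\frac{u_x}{v}\Big)_x,\label{e2}\\
\Big(e+\frac{u^2}2\Big)_t+(Pu)_x=\Big(\ka\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x.\label{e3}
\end{gather}
The gas is perfect and polytropic, and its viscosity $\mu>0$ is constant:
\begin{equation}\label{e4}
P=R\te/v,\qquad e=c_v\te,\qquad \ka=\tilde\ka\te^\beta ,
\end{equation}
where $R,c_v,\tilde\ka>0$ and $\beta\ge0$. Power laws for $\ka$ come from the Chapman--Enskog expansion \cite{CC}, and $\beta=0$ is the classical case. After a change of the units of $x,t,\te$, we may and do assume $R=\mu=1$. We write $W=(v,u,\te)$ and prescribe
\begin{equation}\label{e5}
W(x,0)=W_0(x)=(v_0,u_0,\te_0)(x),\qquad x\in\R .
\end{equation}
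No far-field condition is imposed.

For $\beta=0$, the large-data theory goes back to Kazhikhov--Shelukhin \cite{KS} on an interval and to Kazhikhov \cite{K} on the line; see also \cite{AKM}, and \cite{JZ} for rough data. The case $\beta>0$ is due to Pan--Zhang \cite{PZ} on an interval and to Li--Shu--Xu \cite{LSX} on the line. The results on the line are the only ones that we use without proof.

\begin{lemma}[\cite{K} for $\beta=0$, \cite{LSX} for $\beta>0$]\label{known}
Let $W_0-(1,0,1)\in H^1(\R)$, $\inf v_0>0$ and $\inf\te_0>0$. Then \eqref{e1}--\eqref{e5} has a global solution with $v,\te>0$ such that, for every $T>0$,
\[
W-(1,0,1)\in L^\infty(0,T;H^1(\R)),\qquad v_t,\,v_{xt},\,u_t,\,\te_t,\,u_{xx},\,\te_{xx}\in L^2(\R\times(0,T)).
\]
\end{lemma}

The large-time behavior of these solutions was found by Jiang \cite{J} and Li--Liang \cite{LL} for $\beta=0$, and by Li--Xu \cite{LX} for $\beta>0$ (see \cite{HS} for an interval). Other work allows different limits at $\pm\infty$ \cite{H,HW,LiLiu,WZ2} or a viscosity depending weakly on $\te$ \cite{WZ1,WZ2}. In all these papers the energy relative to a fixed profile is finite, and the estimates start from this fact. Oscillations that persist at infinity have been treated when they are periodic, for instance in \cite{HY}.

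It is natural to ask whether finite energy is needed at all, or whether energy can instead flow in from infinity and destroy the solution in finite time. Global existence at infinite energy is known for one-dimensional particle systems \cite{La,DF} and for two-dimensional incompressible flow \cite{GMS,Z}. For \eqref{e1}--\eqref{e4} the question has, to our knowledge, been open even when $\beta=0$ and the data are smooth and quasi-periodic. We answer it for all $\beta\ge0$.

With $\Phi(z)=z-\ln z-1$, the relative entropy and its dissipation are
\[
\eta=\frac{u^2}2+\Phi(v)+c_v\Phi(\te),\qquad D=\frac{u_x^2}{v\te}+\frac{\ka\te_x^2}{v\te^2}.
\]
Let $\eta_0=\eta|_{t=0}$ and $I_r=(-r,r)$. For $f\ge0$ put
\[
[f]_L=\sup_{r\ge L}\frac1{2r}\int_{I_r}f\,dx,\qquad \langle f\rangle=\lim_{L\to\infty}[f]_L .
\]
A {\it global strong solution} is a continuous $W$ with $v,\te>0$ that satisfies \eqref{e1}--\eqref{e5} and for which
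\[
\mathcal S(I,T)=\sup_{I\times[0,T]}\Big(\frac1v+\frac1\te\Big)+\sup_{0\le t\le T}\|W\|_{H^1(I)}^2+\int_0^T\|(u_t,\te_t,u_{xx},\te_{xx})\|_{L^2(I)}^2dt
\]
is finite for every bounded interval $I$ and every $T>0$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\beta\ge0$, $W_0\in H^1_{\rm loc}(\R)$ and $\te_0>0$. Suppose that for some $M\ge1$,
\begin{equation}\label{data}
M^{-1}\le v_0\le M,\qquad [\eta_0]_1\le M .
\end{equation}
Then \eqref{e1}--\eqref{e5} has a global strong solution. There is a constant $C_0$, depending only on $M,c_v,\tilde\ka,\beta$, such that this solution satisfies, for all $T\ge1$ and $L=e^{C_0\sqrt T}$,
\begin{equation}\label{main}
\sup_{0\le t\le T}[\eta(t)]_L+\Big[\int_0^TD\,dt\Big]_L\le9M,\qquad \Big[\int_0^TP\,dt\Big]_L\le C_0T .
\end{equation}
\end{theorem}

For bounded data the problem is well posed. Let $\|f\|_{L^2_\ul}=\sup_z\|f\|_{L^2(z,z+1)}$, and define $H^1_\ul$ in the same way.

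\begin{theorem}\label{T2}
Let $\beta\ge0$, $W_0\in H^1_\ul$, $\inf v_0>0$ and $\inf\te_0>0$. Then there is exactly one global strong solution with
\begin{equation}\label{class}
\sup_{z\in\R}\mathcal S((z,z+1),T)<\infty\quad\text{for all }T>0 .
\end{equation}
Any two solutions in this class satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|W(t)-\tilde W(t)\|_{L^2_\ul}\le C\|W_0-\tilde W_0\|_{L^2_\ul}.
\end{equation}
The bound \eqref{class} and the constant $C$ depend only on $T,c_v,\tilde\ka,\beta$ and on the $H^1_\ul$ norms and the two infima of the data. If $W_0$ is almost periodic in the sense of Bohr, so is $W(\cdot,t)$ for every $t$.
\end{theorem}

The last theorem concerns large times. Since $\langle\eta(t)\rangle\le9M$, the solution stays in a fixed compact set of states except on a set of small density. It is therefore natural to test it with compactly supported observables.

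\begin{theorem}\label{T3}
Let $W$ be the solution of Theorem \ref{T1}, let $h>0$ and $f\in C_c^1((0,\infty)\times\R\times(0,\infty))$, and set
\[
\omega(x,t)=\inf_{c\in\R}\int_x^{x+h}|f(W(x',t))-c|\,dx' .
\]
There is a constant $C$, depending only on $f,h,M,c_v,\tilde\ka,\beta$, such that
\begin{equation}\label{relax}
\Big\langle\frac1T\int_0^T\omega(\cdot,t)\,dt\Big\rangle\le CT^{-1/4}\quad\text{for all }T\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
In Theorem \ref{T1}, $u_0,\te_0,1/\te_0$ and the derivatives of the data may all be unbounded. By the ergodic theorem, it applies to almost every realization of a stationary random field with $H^1_{\rm loc}$ paths, $\te_0>0$, $v_0$ between two positive constants, and $\mathbb E\eta_0<\infty$.
\end{remark}

\begin{remark}
Some restriction on growth is necessary. Indeed, $v=1-t$, $u=-x$, $\te=2(1-t)^{-1/c_v}-1$ solves \eqref{e1}--\eqref{e4} and collapses at $t=1$.
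\end{remark}

\begin{remark}
We prove uniqueness only in the class \eqref{class}, and our pointwise bounds depend on $T$. Estimate \eqref{relax} says that at most places and times the gas is close to some constant state. It does not say that this state is the same everywhere.
\end{remark}

Let us describe the proof. Its starting point is the key step of Li--Xu \cite{LX}, which builds on \cite{K,J,HS}. There, $v$ is represented at each point through the time integral of the stress, and is then bounded using only the entropy and dissipation {\it near that point}. In \cite{LX} these two quantities are controlled by the total entropy. Here the total entropy is infinite, so we must bound the entropy that enters a finite region.

As in \cite{DF,Z}, we work on intervals of length $r\gg1$, which initially contain entropy $O(r)$. A fixed cut-off does not close the estimate. The flux contains the superlinear terms $u\te/v$ and $\ka\te_x/v$, and the available bound for $1/v$ is exponential in the local entropy.

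The new ingredient is a cut-off that moves with the solution. Its gradient is proportional to a truncation $g(u,\te)$, which vanishes where the gas is very fast, very hot or very cold. Large fluxes are then never seen. The price is the time derivative of the cut-off, which we compute by testing the momentum and temperature equations with truncated multipliers, a device also central in \cite{LL,LX}. If $g$ passes from $1$ to $0$ over a range $\ell$ of $\ln\te$, this price is only $O(r\sqrt T/\ell)$; see \eqref{gR} and \eqref{close}. The remaining errors are $O(e^{C\ell}T^2r^{2/3})$, because the representation formula gives $-\ln v\le CTr^{2/3}$. Choosing first $\ell$ and then $r$ large yields \eqref{main}. After that, the estimates of \cite{LX} can be localized. The passage from finite dissipation per unit length to relaxation on average, in Theorem \ref{T3}, is in the spirit of \cite{GS}.

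\section{Proof of Theorem \ref{T1}}

In the lemmas of this section, $W$ is a solution given by Lemma \ref{known} whose data satisfy \eqref{data}. Then $W-(1,0,1)\in C([0,T];H^1(\R))$, so $v$ and $\te$ are bounded above and away from zero on $\R\times[0,T]$. This justifies the computations below but does not enter any constant. Up to the end of Lemma \ref{L3}, $C$ and $C_i$ depend only on $M,c_v,\tilde\ka,\beta$.

Put $a=u_x/v$, $\sigma=a-P$ and $q=\ka\te_x/v$. The system becomes
\begin{equation}\label{sys}
v_t=\sigma v+\te,\qquad u_t=\sigma_x,\qquad c_v\te_t=q_x+\sigma u_x .
\end{equation}
It implies the entropy balance
\begin{equation}\label{ent}
\eta_t+D=F_x,\qquad F=u(\sigma+1)+(1-\te^{-1})q,
\end{equation}
and the representation formula
\begin{equation}\label{rep}
v(x,t)=v_0(x)\,e^{\int_0^t\sigma(x,s')ds'}+\int_0^te^{\int_s^t\sigma(x,s')ds'}\te(x,s)\,ds .
\end{equation}
We shall often use $u^2+v+\te\le C(1+\eta)$ and the pointwise inequalities
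\begin{equation}\label{pt}
|u_x|\le(v\te D)^{1/2},\quad |\te_x|\le\te\Big(\frac{vD}\ka\Big)^{1/2},\quad |a|\le(DP)^{1/2},\quad |q|\le(\ka\te DP)^{1/2}.
\end{equation}
In particular $|\sigma|\le2(D+P)$. For $T\ge1$, $L\ge1$ and $0\le\tau\le T$, define
\[
N(\tau)=\sup_{0\le t\le\tau}[\eta(t)]_L+\Big[\int_0^\tau D\,dt\Big]_L .
\]
This is a continuous function of $\tau$, and $N(0)\le M$. Our first lemma controls the pressure and the exponents in \eqref{rep}.

\begin{lemma}\label{L1}
There is a constant $C_1\ge1$ such that, if $L\ge C_1T$ and $N(\tau)\le10M$, then
\begin{equation}\label{press}
\Big[\int_0^\tau P\,dt\Big]_L\le CT,
\end{equation}
and for $r\ge L$, $|x|\le r$ and $0\le s\le t\le\tau$,
\begin{equation}\label{stress}
\Big|\int_s^t\sigma(x,s')ds'\Big|\le CTr^{2/3},\qquad -\ln v(x,t)\le CTr^{2/3}.
\end{equation}
\end{lemma}

\pf First, consider the displacement $w=\int_0^tu\,ds$. It satisfies $[w^2]_L\le CT^2$ and $w_x=v-v_0\ge-M$. Let $r\ge L$ and $|x|\le2r$, and put $m=|w(x,t)|$. By the lower bound on $w_x$, we have $|w|\ge m/2$ on an interval of length $\min\{r,m/(2M)\}$ with endpoint $x$. This interval lies in $I_{3r}$, so $m^2\min\{r,m/(2M)\}\le CT^2r$. Since $r\ge T$,
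\begin{equation}\label{disp}
|w|\le C(T^2r)^{1/3}\quad\text{on }I_{2r}\times[0,\tau].
\end{equation}

Next, we test the momentum equation with the displacement; this is a one-dimensional form of the pressure estimate in \cite{Li}. Let $0\le\zeta\le1$ equal $1$ on $I_r$, be supported in $I_{2r}$, and satisfy $|\zeta'|\le2/r$. Multiply $u_t=\sigma_x$ by $\zeta w$ and use $-\sigma w_x=\te-v_0P-(v_0\Phi(v/v_0))_t$. We get
\[
\int_0^\tau\!\!\int\zeta v_0P\,dxdt+\int\zeta\big(v_0\Phi(v/v_0)+uw\big)\Big|_{t=\tau}dx=\int_0^\tau\!\!\int\big(\zeta(u^2+\te)-\zeta'\sigma w\big)dxdt .
\]
Here $\Phi\ge0$ and $[\,|uw|\,]_L\le CT$. Dividing by $2r$, using \eqref{disp}, and taking the supremum over $r\ge L$ gives
\[
\Big[\int_0^\tau P\,dt\Big]_L\le CT+C\Big(\frac TL\Big)^{2/3}\Big[\int_0^\tau(D+P)\,dt\Big]_L .
\]
The left side is finite, so \eqref{press} follows when $C_1$ is large.

Finally, the momentum equation gives
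\[
\int_s^t\sigma(x,s')ds'=\int_s^t\sigma(x',s')ds'+\int_{x'}^x\big(u(\cdot,t)-u(\cdot,s)\big).
\]
Average over $x'\in(x,x+r^{1/3})\subset I_{2r}$. The first term on the right contributes at most $CTr/r^{1/3}$, by \eqref{press}. The second contributes at most $C(r^{1/3}r)^{1/2}$, by the Cauchy--Schwarz inequality. This is the first bound in \eqref{stress}, and the second follows from \eqref{rep}. \done

The next lemma shows that functions of $u$ and $\te$ are conserved up to errors controlled by
\[
Y=D+(DP)^{1/2}.
\]
It holds for every global strong solution.

\begin{lemma}\label{L2}
For $G=G(u,\te)$ of class $C^2$, we have $G_t=J_x+Q$, where $J=G_u\sigma+c_v^{-1}G_\te q$ and
\[
|Q|\le C\Big(\te|G_\te|+\te^2|G_{\te\te}|+\te|G_{uu}|+\te^{3/2}(\ka^{1/2}+\ka^{-1/2})|G_{u\te}|\Big)Y .
\]
\end{lemma}

\pf By \eqref{sys}, the identity holds with
\[
Q=c_v^{-1}G_\te\sigma u_x-(G_{uu}u_x+G_{u\te}\te_x)\sigma-c_v^{-1}(G_{u\te}u_x+G_{\te\te}\te_x)q .
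\]
By \eqref{pt}, $|\sigma u_x|\le\te Y$, $|\te_xq|\le\te^2Y$, $|\te_x\sigma|\le\te^{3/2}\ka^{-1/2}Y$ and $|u_xq|\le\te^{3/2}\ka^{1/2}Y$. \done

We come to the central estimate. Fix $k\in C_c^\infty(-2,2)$ with $0\le k\le1$ and $k=1$ on $[-1,1]$.

\begin{lemma}\label{L3}
There is a constant $C_0$ such that \eqref{main} holds for all $T\ge1$ and $L=e^{C_0\sqrt T}$, and \eqref{stress} holds with $\tau=T$.
\end{lemma}

\pf Assume that $L\ge C_1T$ and $N(\tau)\le10M$. We show in three steps that $N(\tau)\le9M$ if $C_0$ is large.

{\it Step 1. The truncation.} For $\ell\ge1$ let
\[
g=k\Big(\frac{\ln\te}{\ell}\Big)\,k\Big(\frac uA\Big),\qquad A=e^{(2+\beta)\ell},
\]
and let $J,Q$ be given by Lemma \ref{L2} with $G=g$. On the support of $g$ we have $|\ln\te|\le2\ell$, and
\[
\te|g_\te|+\te^2|g_{\te\te}|\le\frac C\ell,\qquad \te|g_{uu}|\le\frac{Ce^{2\ell}}{A^2},\qquad
\te^{3/2}(\ka^{1/2}+\ka^{-1/2})|g_{u\te}|\le\frac{Ce^{(1+\beta)\ell}}{\ell A}.
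\]
Thus $|Q|\le CY/\ell$. By \eqref{press} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gR}
\Big[\int_0^\tau|Q|\,dt\Big]_L\le\frac{C\sqrt T}{\ell}.
\end{equation}
On the support of $g$, \eqref{pt} also gives
\begin{equation}\label{gJ}
|J|\le e^{C\ell}(D+P),\qquad v|J|\le e^{C\ell}(1+v+D),\qquad |F|\le e^{C\ell}(1+D+P),
\end{equation}
and there $\eta\le e^{C\ell}+v+\max\{-\ln v,0\}$. Let $r\ge L$. Applying \eqref{stress} with $4r$ in place of $r$, we obtain
\begin{equation}\label{gF}
|J|\eta+g|F|\le e^{C\ell}Tr^{2/3}(1+v+D+P)\quad\text{on }I_{4r}\times(0,\tau).
\end{equation}
Where $g<1$, either $|\ln\te|>\ell$ or $|u|>A$, and in both cases $\eta\ge\ell/C$. Hence, for $\ell\ge C_2$,
\begin{equation}\label{gbad}
[1-g]_L\le C/\ell\le1/8,\qquad 0\le t\le\tau .
\end{equation}

{\it Step 2. The moving cut-off.} Define
\[
\psi(x,t)=\frac1{2r}\int_{I_r}\int_{x'}^xg\,dx''dx',\qquad \chi=k(\psi/r).
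\]
Since $0\le g\le1$, we have $|\psi|\le r$ on $I_r$. For $x\ge4r$, \eqref{gbad} gives $\psi\ge\int_r^{4r}g\,dx\ge3r-r=2r$. Likewise $\psi\le-2r$ for $x\le-4r$. So at every time $t\le\tau$, $\chi$ equals $1$ on $I_r$ and vanishes outside $I_{4r}$. Moreover $\psi_x=g$, and $g_t=J_x+Q$ shows that on $I_{4r}$,
\[
|\psi_t-J|\le\rho(t):=\frac1{2r}\int_{I_r}|J|\,dx+\int_{I_{4r}}|Q|\,dx .
\]
By \eqref{press}, \eqref{gR} and \eqref{gJ},
\begin{equation}\label{rho}
\int_0^\tau\rho\,dt\le e^{C\ell}T+\frac{Cr\sqrt T}\ell .
\end{equation}

{\it Step 3. The entropy balance.} Multiplying \eqref{ent} by $\chi$ yields
\[
\frac d{dt}\int\chi\eta\,dx+\int\chi D\,dx=\frac1r\int k'\Big(\frac\psi r\Big)(\psi_t\eta-gF)\,dx
\le\frac Cr\int_{I_{4r}}(|J|\eta+g|F|)\,dx+C\rho(t),
\]
where we used $r^{-1}\int_{I_{4r}}\eta\,dx\le C$. Integrate in time and divide by $2r$. By \eqref{data}, \eqref{press}, \eqref{gF} and \eqref{rho}, for $t\le\tau$,
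\[
\frac1{2r}\int_{I_r}\Big(\eta(t)+\int_0^tD\,ds\Big)dx\le4M+\frac{C\sqrt T}\ell+e^{C\ell}T^2r^{-1/3}.
\]
As $r\ge L$ is arbitrary,
\begin{equation}\label{close}
N(\tau)\le8M+\frac{C_3\sqrt T}\ell+e^{C_3\ell}T^2L^{-1/3}.
\end{equation}
Take $\ell=(1+C_2+2C_3)\sqrt T$ and $L=e^{C_0\sqrt T}$. If $C_0$ is large, independently of $T\ge1$, then $L\ge C_1T$ and the last term in \eqref{close} is at most $1/2$. Thus $N(\tau)\le10M$ implies $N(\tau)\le9M$. By continuity, $N(T)\le9M$. Lemma \ref{L1} gives the remaining assertions, after $C_0$ is enlarged if necessary. \done

The rest of the argument is local. Fix $T\ge1$ and $r\ge1$, let $I=I_{r+1}$, and let $0\le\zeta\le1$ be a smooth function supported in $I$ and equal to $1$ on $I_r$. From now on $\int$ means $\int_Idx$, $\iint$ means $\int_0^T\!\int_Idxdt$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(I)$. Constants may also depend on $T$, $r$, $\|W_0\|_{H^1(I_{r'})}$ and $\inf_{I_{r'}}\te_0$, where $r'$ depends only on $r$ and $\beta$. {\it Since $r$ is arbitrary, an estimate proved on $I_r$ may afterwards be used on $I$.} We do this finitely many times. Lemma \ref{L3} gives
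\begin{equation}\label{loc}
\sup_{0\le t\le T}\int(u^2+\te)+\iint D+\sup_{x\in I,\ 0\le s\le t\le T}\Big|\int_s^t\sigma\,ds'\Big|\le C .
\end{equation}
With this in hand, $v$ is bounded by the argument of \cite[Lemma 2.1]{LX}.

\begin{lemma}\label{L4}
We have $C^{-1}\le v\le C$ on $I\times[0,T]$, and
\begin{equation}\label{te1}
\int_0^T\|\te\|_\infty^{1+\beta}dt+\iint\te^{2+\beta}\le C .
\end{equation}
\end{lemma}

\pf By \eqref{rep} and \eqref{loc}, $v\ge C^{-1}$ and $\|v(t)\|_\infty\le C+C\int_0^t\|\te\|_\infty ds$. At each time $\te\le C$ somewhere in $I$. Hence, by \eqref{pt},
\[
\|\te\|_\infty^{1+\beta}\le C+C\Big(\int\te^{\frac{\beta-1}2}|\te_x|\Big)^2\le C+C\int D\int v\te\le C+C\|v\|_\infty\int D .
\]
Gronwall's inequality gives $v\le C$, and \eqref{te1} follows. \done

Next we estimate $v_x$. No lower bound for $\te$ is available yet, so we use a negative power of $\te$ as a multiplier, as in \cite[Lemma 2.2]{LX}.

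\begin{lemma}\label{L5}
We have
\begin{equation}\label{vx}
\sup_{0\le t\le T}\int v_x^2+\iint\big(u_x^2+\te^{-2}\te_x^2\big)\le C .
\end{equation}
\end{lemma}

\pf First, multiplying the momentum equation by $\zeta^2u$ gives
\[
\frac d{dt}\int\zeta^2u^2+\int\frac{\zeta^2u_x^2}v\le C\int(u^2+\te^2),
\]
so $\iint u_x^2\le C$ by \eqref{te1}.

Next, note that $\sigma u_x\ge-\te^2/(4v)\ge-C\te^2$. If $\beta=0$, the bound for $\te^{-2}\te_x^2$ is contained in \eqref{loc}. If $\beta>0$, multiply the temperature equation in \eqref{sys} by $-\zeta^2\te^{-\beta-1}$ to get
\[
\frac{c_v}\beta\frac d{dt}\int\zeta^2\te^{-\beta}+C^{-1}\int\zeta^2\te^{-2}\te_x^2\le C+C\int\zeta^2\te^{1-\beta}\le C+C\int\zeta^2\te^{-\beta},
\]
and apply Gronwall's inequality. For every $\beta\ge0$, the multiplier $\zeta^2\te^{-1/2}$ gives
\[
C^{-1}\int\zeta^2\te^{\beta-3/2}\te_x^2\le2c_v\frac d{dt}\int\zeta^2\te^{1/2}+C\int\big(\te^{\beta+1/2}+\te^{3/2}\big).
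\]
Since $\te^{-3/2}\le\te^{-2}+\te^{\beta-3/2}$, we deduce from \eqref{te1} that $\iint\te^{-3/2}\te_x^2\le C$. Consequently
\[
\int_0^T\|\te\|_\infty^{3/2}dt\le C+C\int_0^T\Big(\int\te^{-3/2}\te_x^2\Big)\Big(\int\te\Big)dt\le C .
\]

Finally, $\varphi=v_x/v-u$ satisfies $\varphi_t=P_x=\te_x/v-P(\varphi+u)$. Therefore
\[
\frac d{dt}\int\varphi^2\le C\int\te^{-3/2}\te_x^2+C\|\te\|_\infty^{3/2}\int\varphi^2+C\|\te\|_\infty\int u^2 ,
\]
and Gronwall's inequality completes the proof. \done

\begin{lemma}\label{L6}
We have
\begin{equation}\label{ux}
\sup_{0\le t\le T}\int u_x^2+\iint(u_t^2+u_{xx}^2)+\int_0^T\|u_x\|_\infty^4dt\le C,
\end{equation}
and, for each integer $1\le n\le2\beta+2$,
\begin{equation}\label{ten}
\sup_{0\le t\le T}\int\te^{n+1}+\iint\te^{\beta+n-1}\te_x^2\le C .
\end{equation}
\end{lemma}

\pf First, multiplying the temperature equation by $\zeta^2\te^n$ gives
\begin{equation}\label{tn}
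\frac d{dt}\int\zeta^2\te^{n+1}+C^{-1}\int\zeta^2\te^{\beta+n-1}\te_x^2\le C\int\te^{\beta+n+1}+C\int\zeta^2\te^n(u_x^2+\te|u_x|).
\end{equation}
For $n=1$, the last term is at most $C\|\te\|_\infty\int\zeta^2(u_x^2+\te^2)$.

Next, write the momentum equation as
\begin{equation}\label{mom}
u_t-\frac{u_{xx}}v=-\frac{u_xv_x}{v^2}-\frac{\te_x}v+\frac{\te v_x}{v^2}
\end{equation}
and multiply it by $-(\zeta^2u_x)_x$. By \eqref{vx},
\[
\frac d{dt}\int\zeta^2u_x^2+C^{-1}\int\zeta^2u_{xx}^2\le C\|\zeta u_x\|_\infty^2+C\|\zeta\te\|_\infty^2+C\int(\zeta^2\te_x^2+u_x^2).
\]
Use $\|\zeta f\|_\infty^2\le\varepsilon\int\zeta^2f_x^2+C_\varepsilon\int f^2$ and $1\le\te^\beta+\te^{-2}$. Then
\[
\frac d{dt}\int\zeta^2u_x^2+C^{-1}\int\zeta^2u_{xx}^2\le C\int\zeta^2\te^\beta\te_x^2+C\int(u_x^2+\te^2+\te^{-2}\te_x^2).
\]
Add a large multiple of \eqref{tn} with $n=1$. Gronwall's inequality, with \eqref{te1} and \eqref{vx}, gives \eqref{ten} for $n=1$ and the bounds for $u_x$ and $u_{xx}$ in \eqref{ux}. The rest of \eqref{ux} follows from \eqref{mom} and
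\begin{equation}\label{agmon}
\|f\|_\infty^2\le C\|f\|_{L^2(I)}\|f\|_{H^1(I)} .
\end{equation}

Finally, let $n\ge2$ and suppose that \eqref{ten} holds for $n-1$. Then $\int\te^n\le C$, and the right side of \eqref{tn} is at most
\[
C\|\te\|_\infty^{1+\beta}+C(1+\|u_x\|_\infty^2)\Big(1+\int\zeta^2\te^{n+1}\Big).
\]
Gronwall's inequality gives \eqref{ten} for $n$. \done

It remains to bound the temperature from both sides.

\begin{lemma}\label{L7}
We have $\mathcal S(I_r,T)\le C$.
\end{lemma}

\pf First, we construct a lower barrier. Put $K(\te)=\tilde\ka\te^{1+\beta}/(1+\beta)$ and
\[
\mathcal Lf=c_vf_t-\Big(\frac{K(f)_x}v\Big)_x+\|a\|_\infty f .
\]
Since $\sigma u_x\ge-\te a$, we have $\mathcal L\te\ge0$ in $I$. Let
\[
y=\frac{\int_{-r-1}^xv\,dx'}{\int v},\qquad b=y(1-y),\qquad \underline\te=\epsilon(t)b^2,\quad 0<\epsilon\le1 .
\]
From $v_t=av$ we get $|y_t|\le2\|a\|_\infty b$, hence $|b_t|\le2\|a\|_\infty b$. For $m=2+2\beta$,
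\[
\partial_y^2b^m=mb^{m-2}\big(m-1-(4m-2)b\big)\ge-Cb^m,
\]
because the bracket is nonnegative when $b\le1/6$. Therefore
\[
\Big(\frac{K(\underline\te)_x}v\Big)_x=\frac{v}{(\int v)^2}\,\partial_y^2K(\underline\te)\ge-C\underline\te,\qquad
\mathcal L\underline\te\le\Big(c_v\frac{\epsilon'}\epsilon+C_4(1+\|a\|_\infty)\Big)\underline\te .
\]
Choose $\epsilon$ so that the last bracket vanishes and $\epsilon(0)=\min\{1,\inf_I\te_0\}$. By \eqref{ux}, $\epsilon\ge C^{-1}$ on $[0,T]$. Multiply $\mathcal L\underline\te-\mathcal L\te\le0$ by $\min\{1,\delta^{-1}(K(\underline\te)-K(\te))_+\}$, which vanishes on $\partial I$, and let $\delta\to0$. This gives $\frac d{dt}\int(\underline\te-\te)_+\le0$. So $\te\ge\underline\te$, and $\te\ge C^{-1}$ on $I_r\times[0,T]$.

Next, multiply the temperature equation by $\zeta^2K(\te)_t=\zeta^2\ka\te_t$. Since $K(\te)_x=vq$,
\begin{align*}
c_v\int\zeta^2\ka\te_t^2+\frac12\frac d{dt}\int\zeta^2vq^2
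&=-\frac12\int\zeta^2u_xq^2-2\int\zeta\zeta'\ka\te_tq+\int\zeta^2\ka\te_t\sigma u_x\\
&\le\frac{c_v}2\int\zeta^2\ka\te_t^2+C\|u_x\|_\infty\int\zeta^2vq^2\\
&\quad+C\int\te^{3\beta}\te_x^2+C(1+\|u_x\|_\infty^4)\int\te^{\beta+2}.
\end{align*}
The last two terms have bounded time integrals, by \eqref{ux}, the lower bound for $\te$, and \eqref{ten} with an integer $n\in[2\beta+1,2\beta+2]$. Hence
\[
\sup_{0\le t\le T}\int q^2+\iint\te_t^2\le C .
\]
In particular $\sup_t\int\te_x^2\le C$, and so $\te\le C$.

Finally, $q_x=c_v\te_t-\sigma u_x$ gives $\iint q_x^2\le C$, and thus $\int_0^T\|q\|_\infty^2dt\le C$. Since
\[
|\te_{xx}|=|(vq/\ka)_x|\le C|q_x|+C|q|(|v_x|+|\te_x|),
\]
we get $\iint\te_{xx}^2\le C$. Together with Lemmas \ref{L4}--\ref{L6}, this proves the lemma. \done

\noindent{\it Proof of Theorem \ref{T1}.} Let
\begin{equation}\label{approx}
W_0^j=(1,0,1)+k(x/j)\big(W_0-(1,0,1)\big),\qquad j\ge1 .
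\end{equation}
These data satisfy the hypotheses of Lemma \ref{known} and agree with $W_0$ on $I_j$. They satisfy \eqref{data} with the same $M$, since $\eta$ is convex and vanishes at $(1,0,1)$. Let $W^j$ be the corresponding solutions. By Lemma \ref{L7}, for all $r$ and $T$, their quantities $\mathcal S(I_r,T)$ are bounded uniformly for large $j$. Also $v^j_t=u^j_x$.

By the Aubin--Lions lemma and a diagonal argument, a subsequence converges locally uniformly on $\R\times[0,\infty)$, with $u_x^j$ and $\te_x^j$ converging strongly in $L^2_{\rm loc}$. The limit solves \eqref{e1}--\eqref{e5} and has $\mathcal S(I_r,T)<\infty$ for all $r,T$. It satisfies \eqref{main} by Lemma \ref{L3} and lower semicontinuity. \done

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\noindent{\it Proof of Theorem \ref{T2}.} First, all translates of the data \eqref{approx} satisfy \eqref{data} with a common $M$. They also have a common $H^1_\ul$ bound and a common positive lower bound for the temperature. Applying Lemma \ref{L7} with $r=1$ to these translates shows that the solution constructed above satisfies \eqref{class}.

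Next, let $W,\tilde W$ be two solutions in the class \eqref{class}. Put
\[
(\phi,\xi,\vartheta)=W-\tilde W,\qquad m=1+|u_x|+|\tilde u_x|+|\tilde\te_x| .
\]
Then
\[
\phi_t=\xi_x,\qquad \xi_t=\Big(\frac{\xi_x}v+f_1\Big)_x,\qquad c_v\vartheta_t=\Big(\frac{\ka(\te)\vartheta_x}v+f_2\Big)_x+f_3,
\]
where
\[
|f_1|+|f_2|\le Cm(|\phi|+|\vartheta|),\qquad |f_3|\le Cm|\xi_x|+Cm^2(|\phi|+|\vartheta|).
\]
Let $I=(z-1,z+2)$, and let $\zeta$ be a translate of a fixed cut-off, supported in $I$ and equal to $1$ on $(z,z+1)$. Multiply the three equations by $\zeta^2\phi$, $\zeta^2\xi$, $\zeta^2\vartheta$, and absorb the terms containing $\xi_x$ and $\vartheta_x$. We get
\[
\frac d{dt}\int_I\zeta^2(\phi^2+\xi^2+c_v\vartheta^2)\,dx\le C\|m\|_{L^\infty(I)}^2\|W-\tilde W\|_{L^2_\ul}^2 .
\]
By \eqref{class} and \eqref{agmon}, $\int_0^T\|m\|_{L^\infty(I)}^4dt\le C$ uniformly in $z$. Integrate over a subinterval of $[t_0,t_0+\delta]\subset[0,T]$ starting at $t_0$, and then take the supremum over $z$:
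\[
\sup_{[t_0,t_0+\delta]}\|W-\tilde W\|_{L^2_\ul}^2\le C\|(W-\tilde W)(t_0)\|_{L^2_\ul}^2+C\delta^{1/2}\sup_{[t_0,t_0+\delta]}\|W-\tilde W\|_{L^2_\ul}^2 .
\]
Taking $\delta$ small and iterating proves \eqref{lip}, and hence uniqueness.

Finally, \eqref{lip} applied to translates, together with \eqref{class} and \eqref{agmon}, gives
\[
\|W(\cdot+h,t)-W(\cdot,t)\|_{L^\infty(\R)}^2\le C\|W_0(\cdot+h)-W_0\|_{L^\infty(\R)} .
\]
So almost periodicity is preserved. \done

\noindent{\it Proof of Theorem \ref{T3}.} Constants now depend only on $f,h,M,c_v,\tilde\ka,\beta$. Put $Z=Y+(vD)^{1/2}$. By \eqref{main} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Z}
\Big\langle\int_0^TZ\,dt\Big\rangle\le C\sqrt T .
\end{equation}

First, choose $B>1$ so that $f$ is supported in $\{B^{-1}<v,\te<B,\ |u|<B\}$. Take $0\le k_1\in C_c^\infty(0,\infty)$ with $k_1=1$ on $[B^{-1},B]$. Take a smooth function $H$ with $0\le H'\in C_c^\infty(\R)$ and $H'=1$ on $[-B,B]$. Lemma \ref{L2} and \eqref{pt}, applied to the bounded function $G=k_1(\te)H(u)$, give
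\begin{equation}\label{G}
G_t=\Big(-\frac\Gamma v+J_1\Big)_x+Q,\qquad \Gamma=\te k_1(\te)H'(u)\ge0,\qquad |J_1|+|Q|+|\Gamma_x|\le CZ .
\end{equation}

Next, fix $z\in\R$ and let $I=(z,z+h)$. Put
\[
b=\min\{1/v,B\},\qquad \bar b=\frac1h\int_Ib\,dx,\qquad \varphi=\int_z^x(b-\bar b)\,dx' .
\]
The function $\varphi$ is bounded and vanishes on $\partial I$. Since $|b_t|\le B|a|$, it satisfies $|\varphi_t|\le C\int_IZ\,dx$. Multiplying \eqref{G} by $\varphi$ gives
\[
\int_I\frac\Gamma v(b-\bar b)\,dx\le\frac d{dt}\int_IG\varphi\,dx+C\int_IZ\,dx .
\]
We have $(1/v-\bar b)(b-\bar b)\ge(b-\bar b)^2$, because $b=B\ge\bar b$ wherever $1/v\ne b$. As $b-\bar b$ has mean zero, we also have $|\bar b\int_I\Gamma(b-\bar b)dx|\le C\int_I|\Gamma_x|dx$. Therefore
\begin{equation}\label{osc}
\int_0^T\!\!\int_I\Gamma(b-\bar b)^2dxdt\le C+C\int_0^T\!\!\int_IZ\,dxdt .
\end{equation}

Finally, $f(W)=f(1/b,u,\te)$, and the right side is a Lipschitz function of $(b,u,\te)$. It vanishes unless $B^{-1}<\te<B$ and $|u|<B$, and in that case $\Gamma\ge B^{-1}$. Thus
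\[
|f(W)-f(1/\bar b,u,\te)|\le C\Gamma^{1/2}|b-\bar b|,\qquad |\partial_xf(1/\bar b,u,\te)|\le C(vD)^{1/2},
\]
where the second bound uses \eqref{pt}. It follows that
\[
\omega(z,t)\le C\Big(\int_I\Gamma(b-\bar b)^2dx\Big)^{1/2}+C\int_IZ\,dx .
\]
Average over $t\in(0,T)$ and $z\in I_r$, and let $r\to\infty$. By Jensen's inequality, \eqref{osc} and \eqref{Z},
\[
\Big\langle\frac1T\int_0^T\omega\,dt\Big\rangle\le C\Big(\frac{1+\sqrt T}T\Big)^{1/2}+\frac C{\sqrt T}\le CT^{-1/4}.
\]
This is \eqref{relax}. \done

\end{document}
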